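\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\MQ}{\mathsf{MergeQuantiles}}
\newcommand{\SQ}{\mathsf{SliceQuantiles}}

\title{Differentially Private Quantiles by Noisy Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the task of privately estimating $m$ quantiles of a dataset whose domain is $\psi$ times as long as the smallest distance between two data points. Imola, Boninsegna, Keller, Aamand, Roy Chowdhury, and Pagh (NeurIPS '25) showed that maximum rank error $O\big((\log\psi+\log^2 m)/\eps\big)$ is achievable under $\eps$-differential privacy, provided that the requested quantiles are far apart. We give a short, self-contained proof of this theorem that needs no such proviso. Our mechanism perturbs the target ranks with binary tree noise, as theirs does, and then walks once through the domain, flipping a biased coin at each step. The probability of an output is an explicit product. Pure privacy follows by comparing two such products factor by factor, and accuracy follows from a union bound.
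\end{abstract}

\section{Introduction}

Quantiles summarize a distribution through a few of its values, and one often wants to publish many of them at once. Given $n$ points in $[0,b]$ at pairwise distance at least $1$, and levels $0\le q_1\le\dots\le q_m\le 1$, the task is to release $z_1,\dots,z_m$ under differential privacy so that each $z_i$ has rank close to $q_in$.

The main theorem of Imola et al.~\cite[Corollary 5.2]{IBKARP} gives an $\eps$-differentially private mechanism whose maximum rank error is
\begin{equation}\label{eq:main}
O\left(\frac{\log b+\log m\,\log(m/\beta)}{\eps}\right)
\end{equation}
with probability $1-\beta$. It requires consecutive levels to differ by $\Omega(m\log m\log b/(\eps n))$. Under $(\eps,\delta)$-differential privacy they obtain the same error with a smaller gap~\cite[Corollary 5.3]{IBKARP}, and they ask whether the gap requirement can be reduced.

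The purpose of this paper is to prove their theorem more simply. The simpler argument also gives more.
\begin{itemize}
\item We prove the bound~\eqref{eq:main} under pure differential privacy for \emph{arbitrary} levels and every $n$, under both add/remove and substitute adjacency (Corollary~\ref{cor:main}). This implies both results of~\cite{IBKARP} just quoted. The proof uses no outside results, and the mechanism runs in time $O(n\log n+m)$.
\item An optional rejection step improves the error to $O\big((\log(b/\beta)+\log^2m)/\eps\big)$ (Corollary~\ref{cor:tail}). The bound $O\big((\log b+\log^2m)/\eps\big)$ then holds even with failure probability $1/b$, the setting considered in the introduction of~\cite{IBKARP}.
\end{itemize}

\subsection{Relation to Past Work}

Gillenwater, Joseph, and Kulesza~\cite{GJK} estimate many quantiles with one joint exponential mechanism. Kaplan, Schnapp, and Stemmer~\cite{KSS} recurse on the middle quantile and obtain error $O(\log^2m\,(\log b+\log m)/\eps)$. The closest work is that of Imola et al.~\cite{IBKARP}, from whom we take the idea of adding continual counting noise~\cite{DNPR,CSS} to the target ranks. Their mechanism, $\SQ$, cuts a slice of the sorted data around each noisy rank and runs the exponential mechanism on each slice. Its analysis confines the noisy ranks to a set on which the slices are disjoint, constructs injective maps between such sets to prove approximate privacy, and finally converts approximate privacy into pure privacy. Disjointness is the reason for the gap, and the conversion is the reason the gap grows linearly in $m$. Later work in the two-server model~\cite{Piquant} also builds on slicing.

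Our walk through the domain is an instance of the sparse vector technique~\cite{DNRRV,DR}, and our privacy proof adapts the usual threshold-shifting argument for monotone queries~\cite{LSL}. Durfee~\cite{Durfee} finds a single quantile by such a walk and considers exponential noise, which is what our coins amount to. The same coins appear in permute-and-flip~\cite{MS}. Dwork, Naor, Reingold, and Rothblum~\cite{DNRR} use sparse vector tests to partition the domain and then run a tree counter on the parts. This answers all threshold queries with error $O((\log b+\log^2n)/\eps)$, and so gives quantiles without a gap, but with $n$ in place of $m$. Henzinger, Sricharan, and Steiner~\cite{HSS} extend that approach by feeding the counter's estimates back into the tests. In our mechanism the tree never sees the data and only supplies the noise in the thresholds.

Recent lower bounds of Bairaktari, Dahl, and Larsen~\cite{BDL} and of Harrison and Leeman~\cite{HL} show that the binary tree is asymptotically optimal for pure continual counting at fixed $\eps$. A better counter therefore cannot reduce the $\log^2m$ term in our analysis. We do not use these bounds.

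\paragraph{Our Approach.}
We merge the list of noisy targets with the list of ranks of the points $0,1,2,\dots$, using randomized comparisons. The output is the entire transcript of the merge, so it determines which comparisons a given data point affects. We can therefore fix the output first and then choose one translation of the noise that compensates for that point. No slices, injective maps, exponential mechanism, or passage through approximate privacy are needed.

\paragraph{Limitations.}
We prove the theorem with a different mechanism, and make no new claim about $\SQ$ itself. In particular, our mechanism has no single-quantile subroutine that could be swapped for another. We assume exact real arithmetic and report no experiments.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Result} & \textbf{Privacy} & \textbf{Minimum Gap} & \textbf{Error}\\
\midrule
\cite[Cor.~5.2]{IBKARP} & $(\eps,0)$ & $\Omega\big(\frac{m\log m\log b}{\eps n}\big)$ & $O\big(\frac{\log b+\log m\log(m/\beta)}{\eps}\big)$\\[4pt]
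\cite[Cor.~5.3]{IBKARP} & $(\eps,\delta)$ & $\Omega\big(\frac{\log m\log(m/\delta)+\log(b/\beta)}{\eps n}\big)$ & $O\big(\frac{\log b+\log m\log(m/\beta)}{\eps}\big)$\\[4pt]
Corollary~\ref{cor:main} & $(\eps,0)$ & none & $O\big(\frac{\log b+\log m\log(m/\beta)}{\eps}\big)$\\[4pt]
Corollary~\ref{cor:tail} & $(\eps,0)$ & none & $O\big(\frac{\log(b/\beta)+\log^2m}{\eps}\big)$\\
\bottomrule
\end{tabular}
\caption{Rank error with failure probability $\beta$. Every row omits an additive constant due to rounding, and $\log m$ is read as $1$ when $m=1$.}
\end{table}

\section{Background}

We work in the setting of~\cite{KSS,IBKARP}. A dataset $X$ is a finite multiset of points in $[0,b]$, where $b\ge1$, and $n=|X|$. We call $X$ \emph{separated} if its points are at pairwise distance at least $1$. Data in $[a,b]$ with minimum distance $g$ reduce to this case by rescaling, which replaces $b$ by $\psi=(b-a)/g$. Separation is used only for accuracy. Privacy will hold for all datasets.

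Let $\rank_X(y)$ be the number of points of $X$ that are at most $y$. (Counting only the points strictly below $y$ would change ranks in a separated dataset by at most $1$.) For levels $q=(q_1,\dots,q_m)$ with $0\le q_1\le\dots\le q_m\le1$, the error of an output $z\in[0,b]^m$ is
\[
\Err_X(q,z)=\max_{1\le i\le m}\big|\rank_X(z_i)-\lfloor q_in\rfloor\big|.
\]

\paragraph{Differential Privacy.}
Two datasets are \emph{add/remove adjacent} if one arises from the other by inserting a point, and \emph{substitute adjacent} if one arises from the other by replacing a point. In the first case we treat $n$ as private.

\begin{definition}[\cite{DMNS}]
A mechanism $\mathcal M$ is $\eps$-differentially private if $\Pr[\mathcal M(X)\in S]\le e^\eps\Pr[\mathcal M(X')\in S]$ for all adjacent $X,X'$ and all sets $S$ of outputs.
\end{definition}

Such a mechanism is also $(\eps,\delta)$-differentially private for every $\delta\ge0$, so approximate privacy needs no separate treatment.

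\section{Proposed Algorithm: $\MQ$}

\subsection{Technical Overview}

Without privacy, one could find all the quantiles with a single pointer $y$ that moves through $0,1,2,\dots$. In round $i$, advance the pointer until $\rank_X(y)$ reaches the target $q_in$, and record its position. Algorithm~\ref{alg:merge} randomizes this procedure in two ways, both governed by a parameter $\lambda>0$.

First, the pointer may stop early. If its rank minus the target equals $u$, it stops with probability
\[
p(u)=\min\{1,e^{\lambda u}\}.
\]
The privacy analysis uses only that $p$ is nondecreasing and that
\begin{equation}\label{eq:p}
p(u)\le e^{\lambda c}\,p(u-c)\qquad\text{for all $u\in\R$ and $c\ge0$.}
\end{equation}

Second, the targets are perturbed by the noise of the binary tree mechanism~\cite{DNPR,CSS}. This noise hides any shift $s\in\R^m$ of small \emph{variation}
\[
V(s)=\sum_{j=1}^m|s_j-s_{j-1}|,\qquad\text{where } s_0=0.
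\]
Note that $V$ is a norm. The following lemma is standard, and Appendix~\ref{app:cc} contains a proof.

\begin{lemma}\label{lem:tree}
Let $L=\lceil\log_2m\rceil+1$. There is a random vector $\eta\in\R^m$ such that
\begin{enumerate}
\item[(1)] $\E f(\eta+s)\le e^{\lambda V(s)}\,\E f(\eta)$ for every $s\in\R^m$ and every measurable $f\ge0$;
\item[(2)] $\Pr\big[\|\eta\|_\infty>\frac{2L}{\lambda}\ln\frac{4m^2}{\beta}\big]\le\beta$ for every $\beta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{$\MQ$}\label{alg:merge}
\begin{algorithmic}[1]
\State \textbf{Input:} $X$, levels $q_1\le\dots\le q_m$, parameter $\lambda$, domain $[0,b]$
\State Draw $\eta$ as in Lemma~\ref{lem:tree}; set $t\gets nq+\eta$ and $y\gets0$
\For{$i=1$ to $m$}
  \While{a fresh coin with heads probability $p(\rank_X(y)-t_i)$ shows tails}
    \State $y\gets y+1$
  \EndWhile
  \State $y_i\gets y$
\EndFor
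\State \textbf{return} $z_i=\min\{y_i,b\}$ for $i=1,\dots,m$
\end{algorithmic}
\end{algorithm}

\subsection{Implementation Details}

The thresholds $t_i$ need not be sorted or lie in $[0,n]$, and several rounds may stop at the same position. The pointer may also pass $b$, which saves us a boundary case. Round $i$ ends almost surely, because each of its coins shows heads with probability at least $p(-t_i)>0$.

The coins need not be flipped one at a time. Within a round, the heads probability changes only at the positions $\lceil x\rceil$ with $x\in X$. One geometric random variable therefore either ends the round or carries the pointer to the next such position, and at most $n+m$ of these variables are drawn in total. Sorting $X$ takes time $O(n\log n)$ and sampling $\eta$ takes time $O(m)$, so the running time is $O(n\log n+m)$.

\section{Privacy Analysis}\label{sec:privacy}

The proofs for this section are in Appendix~\ref{app:privacy}. Fix integers $0=y_0\le y_1\le\dots\le y_m$. Given the thresholds $t$, the algorithm records $y_1,\dots,y_m$ exactly when each round $i$ sees tails at $y_{i-1},\dots,y_i-1$ and heads at $y_i$. This has probability
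\begin{equation}\label{eq:product}
P_X(t)=\prod_{i=1}^m\Bigg[p\big(\rank_X(y_i)-t_i\big)\prod_{y=y_{i-1}}^{y_i-1}\Big(1-p\big(\rank_X(y)-t_i\big)\Big)\Bigg].
\end{equation}

\paragraph{Key Idea.}
Inserting or deleting a point $x$ changes the ranks by $1$ from $x$ onward. Rounds that end before $x$ are unaffected, and rounds that start at or after $x$ are restored by moving their thresholds by $1$. At most one round crosses $x$. In that round we move the threshold so that no tails becomes less likely, and pay only for the single heads.

\begin{lemma}\label{lem:shift}
Let $X'$ arise from $X$ by inserting or deleting one point. There is a vector $s\in\R^m$ with $V(s)\le1$ such that, for all $t\in\R^m$,
\[
P_X(t)\le P_{X'}(t+s)\ \text{ for an insertion,}\qquad
P_X(t)\le e^\lambda P_{X'}(t+s)\ \text{ for a deletion.}
\]
\end{lemma}

The vector $s$ depends on the fixed positions $y_i$ but not on $t$. We can therefore average over the noise and apply Lemma~\ref{lem:tree}(1).

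\begin{theorem}\label{thm:privacy}
$\MQ$ is $3\lambda$-differentially private under both add/remove and substitute adjacency.
\end{theorem}

\section{Utility Analysis}\label{sec:utility}

The pointer never passes a position whose rank exceeds the current threshold, and it is unlikely to stop far below that threshold. This gives the following bound. The proofs for this section are in Appendix~\ref{app:utility}.

\begin{theorem}\label{thm:utility}
Let $X$ be separated, let $\beta\in(0,1)$, and fix any $\eta$ with $\|\eta\|_\infty\le w$. With probability at least $1-\beta$ over the coins, $\MQ$ returns $z$ with
\[
\Err_X(q,z)\le w+\frac1\lambda\ln\frac{2mb}{\beta}+2.
\]
\end{theorem}

\subsection{Utility Guarantee under Pure Differential Privacy}

Take $\lambda=\eps/3$ in Theorem~\ref{thm:privacy}, and apply Lemma~\ref{lem:tree}(2) and Theorem~\ref{thm:utility} with failure probability $\beta/2$ each. This yields the main theorem.

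\begin{corollary}\label{cor:main}
For every $\eps>0$ and all levels $0\le q_1\le\dots\le q_m\le1$, $\MQ$ with $\lambda=\eps/3$ is $\eps$-differentially private under both adjacencies. For every separated $X$ and every $\beta\in(0,1)$, with probability at least $1-\beta$,
\[
\Err_X(q,z)\le\frac3\eps\left(\ln\frac{4mb}{\beta}+2\big(\lceil\log_2m\rceil+1\big)\ln\frac{8m^2}{\beta}\right)+2.
\]
\end{corollary}

This is the bound~\eqref{eq:main}. The additive $2$ is absorbed unless $\eps$ is so large that~\eqref{eq:main} falls below a constant. Rounding contributes such a term in~\cite{IBKARP} as well.

\subsection{Utility Guarantee with Small Failure Probability}

The factor $\log m$ in front of $\log(1/\beta)$ can be removed by discouraging large noise vectors. Let $w_0=\frac{2L}{\lambda}\ln(8m^2)$. Draw $\eta$ as before, keep it with probability $p(w_0-\|\eta\|_\infty)$, and otherwise draw again. The weight is a truncated form of the $\ell_\infty$ noise density of~\cite{HT,SU}, and at most two draws are needed in expectation.

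\begin{corollary}\label{cor:tail}
With this rejection step and $\lambda=\eps/5$, $\MQ$ is $\eps$-differentially private under both adjacencies. For every separated $X$ and every $\beta\in(0,1)$, with probability at least $1-\beta$,
\[
\Err_X(q,z)\le\frac5\eps\left(\ln\frac{16mb}{\beta^2}+2\big(\lceil\log_2m\rceil+1\big)\ln(8m^2)\right)+2.
\]
\end{corollary}

\section{Conclusion}

The error bound of Imola et al.\ follows from one sparse vector walk with tree-correlated thresholds. Because the noise is shifted only after the output has been fixed, the proof gives pure privacy directly and places no condition on the spacing of the quantiles. It would be interesting to compare the two mechanisms on real data, where the constants can be tuned with better counters.

\appendix

\section{Details From Continual Counting}\label{app:cc}

\subsection{Proof of Lemma~\ref{lem:tree}}

\begin{proof}
Take a complete binary tree with $L$ levels, and hence $2^{L-1}\ge m$ leaves. Give each node $v$ an independent Laplace variable $\zeta_v$ with density proportional to $e^{-\lambda|\zeta_v|/L}$. Let $\eta_i$ be the sum of the $L$ variables on the path from the root to the $i$th leaf.

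(1) The leaves from the $j$th onward split into at most $L$ complete subtrees, one for each $1$ in the binary expansion of their number. Adding $s_j-s_{j-1}$ at the roots of these subtrees adds it to $\eta_j,\dots,\eta_m$ and to no other coordinate. Doing this for every $j$ turns $\eta$ into $\eta+s$. It translates $\zeta$ by a fixed vector of $\ell_1$ norm at most $L\,V(s)$, and so changes the density of $\zeta$ by a factor of at most $e^{\lambda V(s)}$.

(2) Each $\lambda|\zeta_v|/L$ is exponential with mean $1$, so $\E e^{\lambda|\zeta_v|/(2L)}=2$. By independence, $\E e^{\lambda|\eta_i|/(2L)}\le2^L\le4m$. Markov's inequality and a union bound over $i$ give $\Pr[\|\eta\|_\infty>w]\le4m^2e^{-\lambda w/(2L)}$, which equals $\beta$ for $w=\frac{2L}{\lambda}\ln\frac{4m^2}{\beta}$.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:privacy}}\label{app:privacy}

\subsection{Proof of Lemma~\ref{lem:shift}}

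\begin{proof}
Let $x$ be the point in question and let $d(y)=\rank_{X'}(y)-\rank_X(y)$. Then $d(y)=\mathbf 1[y\ge x]$ for an insertion and $d(y)=-\mathbf 1[y\ge x]$ for a deletion. Set
\[
s_i=\max_{y_{i-1}\le y\le y_i}d(y)=
\begin{cases}
d(y_i)&\text{for an insertion,}\\
d(y_{i-1})&\text{for a deletion.}
\end{cases}
\]
The sequence $0,s_1,\dots,s_m$ changes value at most once, by $\pm1$, so $V(s)\le1$.

In~\eqref{eq:product}, replacing $(X,t)$ by $(X',t+s)$ lowers the argument of $p$ in round $i$ at position $y$ by $s_i-d(y)\ge0$. Since $p$ is nondecreasing, no factor $1-p(\cdot)$ decreases. Applying~\eqref{eq:p} to the other $m$ factors gives
\[
P_X(t)\le\exp\Big(\lambda\sum_{i=1}^m\big(s_i-d(y_i)\big)\Big)\,P_{X'}(t+s).
\]
For an insertion the sum is $0$. For a deletion it telescopes to $d(y_0)-d(y_m)\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:privacy}}

\begin{proof}
Fix $y_1,\dots,y_m$ and adjacent datasets $X,X'$ of sizes $n,n'$. We claim that there is a vector $\sigma$ with $V(\sigma)\le2$ such that
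\begin{equation}\label{eq:pointwise}
P_X(nq+\eta)\le e^\lambda P_{X'}(n'q+\eta+\sigma)\qquad\text{for all }\eta\in\R^m.
\end{equation}
Under add/remove adjacency, take $\sigma=s+(n-n')q$ with $s$ from Lemma~\ref{lem:shift}, and note that $V(q)=q_m\le1$. Under substitute adjacency we have $n=n'$. Apply Lemma~\ref{lem:shift} to a deletion and then to an insertion, and let $\sigma$ be the sum of the two shifts.

Taking expectations in~\eqref{eq:pointwise} and using Lemma~\ref{lem:tree}(1), we get
\[
\E P_X(nq+\eta)\le e^\lambda\,\E P_{X'}(n'q+\eta+\sigma)\le e^{3\lambda}\,\E P_{X'}(n'q+\eta).
\]
The first and last expectations are the probabilities of recording $y_1,\dots,y_m$ on $X$ and on $X'$. The output is a fixed function of the recorded positions, so summing over them proves the theorem.
\end{proof}

\section{Omitted Details From Section~\ref{sec:utility}}\label{app:utility}

\subsection{Proof of Theorem~\ref{thm:utility}}

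\begin{proof}
Since $X$ lies in $[0,b]$, we have $\rank_X(z_i)=\rank_X(y_i)$.

\emph{Upper bound.} We show that $\rank_X(y_i)\le q_in+w+1$ always holds. Let $u\ge0$ be the least integer with $\rank_X(u)>q_in+w$; if there is none, we are done. Each of $t_1,\dots,t_i$ is at most $q_in+w$, so in rounds $1,\dots,i$ a coin at position $u$ is certain to show heads. Hence $y_i\le u$. The interval $(u-1,u]$ contains at most one data point, so
\[
\rank_X(y_i)\le\rank_X(u-1)+1\le q_in+w+1.
\]

\emph{Lower bound.} Let $h=\frac1\lambda\ln\frac{2mb}{\beta}$. Call a pair $(i,y)$, with $y\ge0$ an integer, \emph{low} if $\rank_X(y)<q_in-w-h$. A low pair has $\rank_X(y)<n$ and hence $y<b$, so there are at most $m\lceil b\rceil\le2mb$ low pairs. The coin of a low pair is flipped at most once, and shows heads with probability at most $e^{-\lambda h}$. So except with probability $2mb\,e^{-\lambda h}=\beta$, no round stops at a low pair, and $\rank_X(y_i)\ge q_in-w-h$ for all $i$.

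Replacing $q_in$ by $\lfloor q_in\rfloor$ costs at most $1$ more.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tail}}

\begin{proof}
Let $a(v)=p(w_0-\|v\|_\infty)$, and let $\eta^*$ be the vector that is kept, so that $\E f(\eta^*)=\E[f(\eta)a(\eta)]/\E a(\eta)$. Lemma~\ref{lem:tree}(2) gives $\Pr[\|\eta\|_\infty\le w_0]\ge1/2$, and hence $\E a(\eta)\ge1/2$.

\emph{Privacy.} Since $\|s\|_\infty\le V(s)$, inequality~\eqref{eq:p} and the monotonicity of $p$ give $a(v)\le e^{\lambda V(s)}a(v+s)$. Applying Lemma~\ref{lem:tree}(1) to the function $fa$, we obtain
\[
\E[f(\eta+s)a(\eta)]\le e^{\lambda V(s)}\,\E[f(\eta+s)a(\eta+s)]\le e^{2\lambda V(s)}\,\E[f(\eta)a(\eta)].
\]
Thus $\eta^*$ satisfies Lemma~\ref{lem:tree}(1) with $2\lambda$ in place of $\lambda$. Averaging~\eqref{eq:pointwise} over $\eta^*$ gives privacy parameter $\lambda+4\lambda=\eps$.

\emph{Accuracy.} Let $\tau=\frac1\lambda\ln\frac4\beta$. If $\|v\|_\infty>w_0+\tau$ then $a(v)\le e^{-\lambda\tau}$, so
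\[
\Pr[\|\eta^*\|_\infty>w_0+\tau]\le e^{-\lambda\tau}/\E a(\eta)\le\beta/2.
\]
Theorem~\ref{thm:utility}, with $w=w_0+\tau$ and failure probability $\beta/2$, gives the stated bound.
\end{proof}

\end{document}
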